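\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}_{f}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
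\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\disc}{disc}
\newcommand{\Orth}{\mathrm{O}}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\begin{document}

\title[On the Shafarevich conjecture]{On the Shafarevich conjecture for varieties with trivial canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety with numerically trivial canonical class is, up to a finite cover, a product of abelian, symplectic and Calabi--Yau varieties.
We prove the unpolarized Shafarevich conjecture for the smooth ones which have no Calabi--Yau factor and whose symplectic factors have $b_2\geq 5$.
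Only the dimension is fixed.
We also treat singular varieties, after bounding the degree of the cover and fixing the deformation types of the factors.
In particular, we prove the Shafarevich conjecture and the finiteness of CM points for singular primitive symplectic varieties with $b_2\geq5$.
\end{abstract}

\maketitle

\section{Introduction}

The Shafarevich conjecture for a class of varieties predicts that only finitely many of its members are defined over a given number field and have good reduction outside a given finite set of places.
In this paper, we consider varieties with numerically trivial canonical class.
They have no preferred polarization, and we do not bound the degree of any.

Let $R\subset\C$ be a finitely generated subring with fraction field $K$, for instance a ring of $S$-integers.
Let $X$ be a smooth projective variety over $K$ with $K_X\equiv0$.
By the Beauville--Bogomolov decomposition \cite{Beauville}, a finite \'etale cover of $X_\C$ is a product of an abelian variety, irreducible symplectic manifolds, and strict Calabi--Yau manifolds of dimension at least $3$.
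We say that $X$ is \emph{of symplectic type} if no Calabi--Yau factor occurs and every symplectic factor has $b_2\geq5$.
The last inequality holds for all known irreducible symplectic manifolds.
Our main result is as follows.

\begin{theorem}[Theorem \ref{smoothmain}]\label{introsmooth}
Fix $n$ and $R$.
Up to $K$-isomorphism, there are only finitely many $n$-dimensional varieties $X$ of symplectic type over $K$ such that
\begin{enumerate}
\item $X$ has a smooth proper model over $R$, and
\item the Albanese torsor of $X$ has a $K$-point.
\end{enumerate}
\end{theorem}

Condition (2) holds if $X(K)\neq\emptyset$, and also if $H^1(X,\oo_X)=0$.
It cannot be omitted, already for curves of genus one \cite[p.~241]{Mazur}.

Theorem \ref{introsmooth} was known for abelian varieties by Faltings and Zarhin \cite{Faltings,FW,Zarhin}.
Andr\'e \cite{Andre} proved the conjecture for polarized K3 surfaces and very polarized irreducible symplectic manifolds of given degree.
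She \cite{She} removed the polarization for K3 surfaces, and Fu--Li--Takamatsu--Zou \cite{FLTZ} did so for irreducible symplectic manifolds of a given deformation type with $b_2\geq5$.
Enriques and bielliptic surfaces were treated by Takamatsu \cite{TakEnriques,TakBielliptic}.
Theorem \ref{introsmooth} covers all \'etale quotients of products of such varieties.
Among them are the hyperelliptic varieties of every dimension and the Enriques manifolds covered by a symplectic manifold of known type.
In dimension three we obtain the following.

\begin{corollary}\label{introthree}
Up to $K$-isomorphism, only finitely many smooth projective threefolds $X$ over $K$ with $K_X\equiv 0$ and $\pi_1(X_\C)$ infinite satisfy \textup{(1)} and \textup{(2)}.
\end{corollary}

We deduce Theorem \ref{introsmooth} from a statement which allows singularities.
Let $\cT$ be a finite set of locally trivial deformation types of primitive symplectic varieties with $b_2\geq5$.
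Let $\mathcal{C}(n,M,\cT)$ be the class of $n$-dimensional projective varieties $X$ over $K$ such that
\[
X_\C\simeq (A\times Y_1\times\dots\times Y_r)/G,
\]
where $A$ is an abelian variety, the types of the $Y_i$ belong to $\cT$, and $G$ is a group of order at most $M$ acting freely in codimension one.
By the singular decomposition theorem \cite{HP}, every klt variety with $K_X\equiv0$, no Calabi--Yau factor, and symplectic factors with $b_2\geq5$ lies in such a class.
For singular varieties, good reduction is meant in the equisingular sense of Definition \ref{goodred}.

\begin{theorem}[Theorem \ref{main}]\label{introsing}
Up to $K$-isomorphism, only finitely many members of $\mathcal{C}(n,M,\cT)$ have good reduction over $R$ and a $K$-point on their Albanese torsor.
\end{theorem}

For a single symplectic factor we prove more.

\begin{theorem}[Theorem \ref{psv}, Corollary \ref{cm}]\label{intropsv}
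Consider primitive symplectic varieties $Y$ of a fixed type with $b_2\geq5$.
In each of the following cases, $Y_\C$ belongs to finitely many isomorphism classes.
\begin{enumerate}
\item $Y$ is defined over $K$, and $H^2_\et(Y_{\Kbar},\Q_\ell)$ is unramified over $R[1/\ell]$ for every prime $\ell$.
\item $Y$ is of CM type and is defined over a number field of bounded degree.
\end{enumerate}
\end{theorem}

For smooth $Y$, Theorem \ref{intropsv} is due to \cite{FLTZ}, and part (2) for K3 surfaces to Orr--Skorobogatov \cite{OS}.
A geometric analogue for singular varieties, concerning families over a pointed curve, was proved in \cite{FLTZ2}.
We say nothing about strict Calabi--Yau factors, or about symplectic factors with $b_2\leq4$.

Let us describe the proof.
The first difficulty is that the covering of $X$ by a product need not be defined over $K$, and we may have no rational point with which to rigidify it.
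The obstruction is the class of a gerbe in a finite group, so a single extension of $R$ serves for all $X$.
The factors then have unramified cohomology, and Faltings' theorem and Theorem \ref{intropsv} leave finitely many possibilities for them.
The second difficulty is that the automorphism group of the product is usually infinite.
We have to control its finite subgroups, and also the twists of the resulting quotients.
Both are handled with the cone conjecture for the factors \cite{PS,Sterk,AV,LMP}.
For the twists we use the technique of Takamatsu \cite{TakTwists}, who deduced from the cone conjecture that all twists of an irreducible symplectic manifold carry a polarization from a finite list.
Finally, the deformation types can be dropped from Theorem \ref{introsmooth} by the boundedness theorem of Engel--Filipazzi--Greer--Mauri--Svaldi \cite{EFGMS} and the recent solution of the hyperk\"ahler SYZ conjecture \cite{OpenAI,EM}.
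These last results are not needed for Corollary \ref{introthree} or Theorems \ref{introsing} and \ref{intropsv}.

The paper is organized as follows.
Section \ref{prelim} contains the definitions and two lemmas on products.
In Section \ref{cones}, we study finite groups acting on ample cones.
In Section \ref{twists}, we prove the finiteness of twists with good reduction.
Section \ref{symplectic} treats primitive symplectic varieties, and Section \ref{general} completes the proofs.

\section{Preliminaries}\label{prelim}

\subsection{Base rings and good reduction}
Varieties are geometrically integral.
We write $\Kbar$ for the algebraic closure of $K$ in $\C$, and $G_K$ for the absolute Galois group.
Inverting an element of $R$ only increases the sets whose finiteness we claim, so we assume from now on that $R$ is smooth over $\Z$.
An action of $G_K$ is \emph{unramified over $R$} if it factors through $\pi_1(\Spec R)$.
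By purity, this means that the inertia groups at the primes of height one act trivially.

An \emph{enlargement} of $R$ is a finitely generated ring $R\subset R'\subset\Kbar$ which is smooth over $\Z$.
We use the following two finiteness theorems.

\begin{theorem}\label{classical}
Fix an integer $d$.
\begin{enumerate}
\item \textup{(Hermite--Minkowski; \cite[Ch.~VI]{FW}, \cite{HH}.)}
The scheme $\Spec R$ has finitely many finite \'etale covers of degree at most $d$.
In particular, one enlargement of $R$ splits all of them.
\item \textup{(Faltings, Zarhin; \cite[Ch.~VI]{FW}, \cite{Zarhin}.)}
There are finitely many abelian varieties of dimension $d$ over $K$ with good reduction at all primes of height one of $R$.
The same holds for abelian varieties with a polarization of given degree.
\end{enumerate}
\end{theorem}

\begin{definition}\label{goodred}
A normal projective variety $X$ over $K$ has \emph{good reduction over $R$} if there are a smooth proper $R$-scheme $\cW$ and a relative simple normal crossing divisor $\cE\subset\cW$ such that $(\cW\setminus\cE)_K$ is isomorphic to an open subset of $X$ whose complement has codimension at least $2$.
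\end{definition}

A smooth proper model of $X$ gives good reduction with $\cE=\emptyset$.
By resolution of singularities, every $X$ has good reduction over some localization of $R$.

\subsection{Symplectic varieties and their products}

\begin{definition}
A \emph{primitive symplectic variety} over a field of characteristic $0$ is a normal projective variety $Y$ such that $H^1(Y,\oo_Y)=0$ and $H^0(Y_\reg,\Omega^2)$ is spanned by a symplectic form which extends to a resolution.
Over a subfield of $\C$, the \emph{type} of $Y$ is the locally trivial deformation class of $Y_\C$.
\end{definition}

Such a variety has canonical singularities.
The group $H^2(Y_\C,\Z)$, always taken modulo torsion, carries a pure Hodge structure and the Beauville--Bogomolov--Fujiki form of signature $(3,b_2-3)$.
As a lattice it depends only on the type.
A $\Q$-factorial terminalization $Y'\to Y_\C$ is again primitive symplectic, and $b_2(Y')\geq b_2(Y_\C)$.
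We refer to \cite{BL} for these facts.
The members of $\mathcal{C}(n,M,\cT)$ are therefore klt with torsion canonical class.

\begin{lemma}\label{product}
Let $Z=A\times Y_1\times\dots\times Y_r$ be a product of an abelian variety and primitive symplectic varieties over an algebraically closed field of characteristic $0$.
Then $H^0(Z_\reg,T_Z)=\Lie A$, and the ample cone of $Z$ is the product of the ample cones of the factors.
Every automorphism of $Z$, linear or semilinear, preserves the projection to $A$ and permutes the projections to the $Y_i$.
\end{lemma}

\begin{proof}
Since $H^1(Y_i,\oo)=0$, the group $\Pic Z$ is the sum of the Picard groups of the factors.
This gives the assertion on ample cones.
A $1$-form on $(Y_i)_\reg$ extends to a resolution, so it vanishes.
Using the symplectic form $\omega_i$, we see that there are no vector fields on $(Y_i)_\reg$ either.
Thus the vector fields and $1$-forms on $Z_\reg$ come from $A$, and the subsheaves $T_A$ and $\bigoplus T_{Y_i}$ of $T_Z$ are intrinsic.
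The $2$-forms killed by $T_A$ are the forms $\sum t_i\omega_i$, and such a form is degenerate on $\bigoplus T_{Y_i}$ exactly when $\prod t_i=0$.
Hence the lines spanned by the $\omega_i$ are permuted.
The leaves of $\ker\omega_i$ are the fibres of $Z\to Y_i$, and the lemma follows.
\end{proof}

\begin{lemma}\label{albanese}
Let $X\in\mathcal{C}(n,M,\cT)$.
Then $\Aut^0(X_\C)$ acts on the Albanese torsor of $X_\C$ transitively and with finite stabilizers.
\end{lemma}

\begin{proof}
Write $X_\C=Z/G$.
By Lemma \ref{product}, the group $G$ acts on $A$.
Let $A_0\subset A$ be the identity component of the group of translations commuting with $G$.
It acts on $X_\C$, and its Lie algebra is $(\Lie A)^G=H^0((X_\C)_\reg,T_X)$.
So $A_0\to\Aut^0(X_\C)$ is an isogeny.
The Albanese variety of $X_\C$ is the quotient of $A$ by the subgroup generated by the elements $g(a)-a$, and $A_0$ maps isogenously onto this quotient.
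\end{proof}

\section{Finite groups acting on ample cones}\label{cones}

In this section, varieties are normal and projective over $\C$.
We write $N^1(X)$ for the lattice of Cartier divisors modulo numerical equivalence.
Automorphisms act on it by push-forward.
Let $\Gamma_X\subset\GL(N^1(X))$ be the group of \emph{all} lattice automorphisms preserving $\Amp(X)$.

\subsection{Polyhedral covers}

\begin{definition}
A \emph{polyhedral cover} for $X$ is a cone $\Pi$ generated by finitely many nef classes in $N^1(X)$ such that $\Amp(X)\subset\Aut(X)\cdot\Pi$.
\end{definition}

The next lemma is a special case of Looijenga's Siegel property \cite[Theorem 3.8]{Looijenga}.
We give the short proof.

\begin{lemma}\label{siegel}
Let $\Pi$ be a cone generated by nef classes $v_1,\dots,v_s\in N^1(X)$.
Then the set $\Sigma$ of elements of $\Gamma_X$ which fix some point of $\Pi\cap\Amp(X)$ is finite.
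\end{lemma}

\begin{proof}
Let $D$ be the set of integral linear forms which are positive on $\Nef(X)\setminus\{0\}$.
For an ample class $u$ and $c\in\R$, only finitely many $l\in D$ satisfy $l(u)\leq c$.
The stabilizer of $l\in D$ in $\Gamma_X$ is finite, because it preserves the compact body $\{y\in\Nef(X)\mid l(y)\leq1\}$.

Let $x=\sum_{i\in I}a_iv_i$ be ample, with all $a_i>0$.
Then $u_I=\sum_{i\in I}v_i$ is ample.
If $l\in D$ minimizes $l(x)$, then $(l(v_i))_{i\in I}$ is a minimal element of the image of $D$ in $\Z_{\geq0}^I$.
There are finitely many minimal elements by Dickson's lemma, so $l(u_I)$ is bounded.
Hence all these minimizers lie in a finite set $D_0$ independent of $x$.
An element of $\Gamma_X$ fixing $x$ permutes the minimizers, so it sends some element of $D_0$ into $D_0$.
Only finitely many elements do this.
\end{proof}

\begin{prop}\label{polarization}
Suppose that $X$ has a polyhedral cover.
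Then there is a finite set $H\subset N^1(X)$ of ample classes such that every finite subgroup of $\Gamma_X$ fixes an element of $\Aut(X)\cdot H$.
\end{prop}

\begin{proof}
A finite subgroup fixes an ample class, by averaging.
So it is conjugate under $\Aut(X)$ to a subgroup contained in $\Sigma$.
Choose an integral invariant ample class for each of the finitely many subgroups contained in $\Sigma$.
\end{proof}

Finiteness statements like (1) below go back to Cattaneo--Fu \cite{CF}; see also \cite{DGLOWY}.
Descent of the cone conjecture to various quotients was proved in \cite{PacienzaSarti,MQ,Gachet}.

\begin{prop}\label{quotient}
Suppose that $Z$ has a polyhedral cover and that $\Aut^0(Z)$ is an abelian variety.
Let $G$ be a finite group.
\begin{enumerate}
\item There are finitely many homomorphisms $G\to\Aut(Z)$ up to conjugacy.
\item For each of them, $Z/G$ has a polyhedral cover.
\end{enumerate}
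\end{prop}

\begin{proof}
Let $\Pi$ be a polyhedral cover for $Z$, and let $\mathcal{H}$ be the set of homomorphisms $G\to\Aut(Z)$ whose image fixes a point of $\Pi\cap\Amp(Z)$.
By Lemma \ref{siegel}, their images in $\Gamma_Z$ form a finite set of finite groups.
The preimage in $\Aut(Z)$ of each of these groups fixes an ample class, so it has finitely many components and is a compact Lie group.
The homomorphisms from $G$ to a compact Lie group form finitely many orbits under its identity component.
Thus $\mathcal{H}$ is finite modulo conjugation by $\Aut^0(Z)$.
Every action of $G$ fixes an ample class, so it is conjugate to an element of $\mathcal{H}$.
This proves (1).

Fix $\iota\colon G\to\Aut(Z)$.
Pull-back identifies $N^1(Z/G)_\Q$ with $N^1(Z)_\Q^G$, compatibly with the nef and ample cones.
Choose $\gamma_1,\dots,\gamma_m\in\Aut(Z)$ such that the $\gamma_j^{-1}\iota\gamma_j$ represent the $\Aut^0(Z)$-orbits of those elements of $\mathcal{H}$ which are conjugate to $\iota$.
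Let $x$ be a $G$-invariant ample class, and take $\gamma\in\Aut(Z)$ with $x\in\gamma\Pi$.
Then $\gamma^{-1}\iota\gamma\in\mathcal{H}$.
Hence $\gamma=\delta\gamma_jt$ for some $j$, some $t\in\Aut^0(Z)$, and some $\delta$ commuting with $\iota(G)$.
The automorphism $\delta$ descends to $Z/G$, and $t$ acts trivially on $N^1(Z)$.
Therefore $\delta^{-1}x\in\gamma_j\Pi\cap N^1(Z)_\R^G$.
The sum of these $m$ rational polyhedral cones is a polyhedral cover for $Z/G$.
\end{proof}

\subsection{The case of symplectic factors}

\begin{prop}\label{conepsv}
Let $Y$ be a primitive symplectic variety with $b_2\geq5$.
Then $Y$ has a polyhedral cover, and up to isomorphism only finitely many primitive symplectic varieties are birational to $Y$.
\end{prop}

\begin{proof}
Let $\mu\colon Y'\to Y$ be a $\Q$-factorial terminalization.
By Lehn--Mongardi--Pacienza \cite{LMP}, extending \cite{Sterk,AV}, the variety $Y'$ has finitely many minimal models up to isomorphism, and the convex hull of its rational nef classes is $\Aut(Y')\cdot\Pi$ for a rational polyhedral cone $\Pi$.

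The cone $\Phi=\mu^*\Nef(Y)$ is a face of $\Nef(Y')$ with relative interior $\mu^*\Amp(Y)$.
It determines $\mu$, so an automorphism of $Y'$ preserving $\Phi$ descends to $Y$.
Let $x\in\mu^*\Amp(Y)$, and write $x=\gamma y$ with $\gamma\in\Aut(Y')$ and $y$ in the relative interior of a face $\Pi_j$ of $\Pi$.
Then $\gamma^{-1}\Phi$ is the smallest face of $\Nef(Y')$ containing $\Pi_j$.
For each $j$ which occurs, fix one such element $\gamma_j$.
For any other one, $\gamma\gamma_j^{-1}$ preserves $\Phi$.
So the sum of the cones $\gamma_j\Pi_j\subset\Phi$ is a polyhedral cover for $Y$.

The same description shows that the faces $\Phi$ belonging to crepant birational contractions of $Y'$ form finitely many $\Aut(Y')$-orbits.
Applying this to each minimal model proves the second assertion.
\end{proof}

\begin{corollary}\label{coneall}
Let $Z$ be a product of an abelian variety and primitive symplectic varieties with $b_2\geq5$.
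Up to isomorphism, $Z$ has finitely many quotients by groups of order at most $M$, and each of them has a polyhedral cover.
\end{corollary}

\begin{proof}
Abelian varieties have polyhedral covers by Prendergast-Smith \cite{PS}.
By Proposition \ref{conepsv} and Lemma \ref{product}, the variety $Z$ satisfies the assumptions of Proposition \ref{quotient}.
\end{proof}

\section{Twists with good reduction}\label{twists}

\subsection{Uniqueness of the special fibre}
We need a logarithmic variant of the theorem of Matsusaka--Mumford \cite{MM}.

\begin{lemma}\label{mm}
Let $O$ be a discrete valuation ring with fraction field $k$ of characteristic $0$.
Let $X$ be a projective klt variety over $k$ with torsion canonical class.
Let $(\cW,\cE)$ and $(\cW',\cE')$ be two models over $O$ as in Definition \ref{goodred}.
Then their special fibres define the same valuation of $k(X)$.
\end{lemma}

\begin{proof}
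The special fibres are geometrically integral.
Let $w,w'$ be the corresponding valuations, with rings $O_w,O_{w'}$.
Put $n=\dim X$, and let $\theta$ be a nowhere vanishing $m$-canonical form on $X_\reg$.
We write $w(\theta)$ for its order with respect to a generator of $(\Omega^n_{O_w/O})^{\otimes m}$, and similarly for $w'$.
After scaling, we may assume $w(\theta)=0$.

Let $y\in\cW$ be the centre of $w'$.
Choose functions $x_1,\dots,x_n$ near $y$ whose differentials form a basis of $\Omega^1_{\cW/O}$ and such that $\cE=\{x_1\cdots x_s=0\}$.
Since $X$ is klt, we have
\[
\theta=u\,x_1^{b_1}\cdots x_s^{b_s}\Bigl(\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_s}{x_s}\wedge dx_{s+1}\wedge\dots\wedge dx_n\Bigr)^{\otimes m}
\]
with $u$ a unit at $y$ and all $b_i>0$.
Every nonzero element of $k(X)$ is a constant times a unit of $O_{w'}$, so $dx_i/x_i\in\Omega^1_{O_{w'}/O}$.
Hence $w'(\theta)\geq 0=w(\theta)$.
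By symmetry, equality holds.
It forces $w'(x_i)=0$ for $i\leq s$, and $dx_1\wedge\dots\wedge dx_n$ to generate $\Omega^n_{O_{w'}/O}$.
The residues of the $x_i$ at $w'$ are then algebraically independent over the residue field of $O$.
So $y$ is the generic point of the special fibre of $\cW$, and $w=w'$.
\end{proof}

\subsection{Finiteness of twists}

\begin{theorem}\label{fintwist}
Consider the members of $\mathcal{C}(n,M,\cT)$ which have good reduction over $R$ and a $K$-point on their Albanese torsor.
Each $\Kbar$-isomorphism class of them contains finitely many $K$-isomorphism classes.
\end{theorem}

\begin{proof}
Fix the $\Kbar$-isomorphism class $X_0$.
Neither $N^1(X_0)$ nor the action of the automorphism group on it changes when we pass from $\Kbar$ to $\C$.
By Corollary \ref{coneall}, we may take a finite set $H$ as in Proposition \ref{polarization}.
Let $X$ be one of the varieties in question.
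The group $G_K$ acts on $N^1(X_{\Kbar})$ through a finite group preserving the ample cone.
So there is a $G_K$-invariant class $\lambda$ with $(X_{\Kbar},\lambda)\simeq(X_0,h)$ for some $h\in H$.
Choose a $K$-point $a$ of the Albanese torsor.
By Lemma \ref{albanese}, the triples $(X,\lambda,a)$ fall into at most $\#H$ classes over $\Kbar$, and they have finite automorphism groups.

Fix one triple $(X_1,\lambda_1,a_1)$, and let $F$ be its automorphism group over $\Kbar$.
Take an enlargement $R_1$, with fraction field $K_1$, such that $G_{K_1}$ acts trivially on $F$ and $R_1$ contains $1/\#F$ and the $\#F$-th roots of unity.
Let $\phi\colon(X,\lambda,a)_{\Kbar}\to(X_1,\lambda_1,a_1)_{\Kbar}$ be an isomorphism from another triple.
The cocycle $c_\tau=\phi\circ({}^\tau\phi)^{-1}\in F$ determines $X$, and its restriction to $G_{K_1}$ is a homomorphism.
We claim that this homomorphism is unramified over $R_1$.
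Granting the claim, Theorem \ref{classical} (1) leaves finitely many possibilities for the restriction.
Since $G_{K_1}$ has finite index in $G_K$, there are then finitely many possibilities for $c$.

Let $K_2/K_1$ be a finite Galois extension over which $\phi$ is defined.
Let $O\subset K_2$ be a valuation ring above a prime of height one of $R_1$, and let $\tau$ belong to its inertia group.
The base changes to $O$ of models of $X$ and $X_1$ define valuations $w$ of $K_2(X)$ and $w_1$ of $K_2(X_1)$.
The element $\tau$ preserves each of them and acts trivially on both residue fields.
By Lemma \ref{mm}, the map $\phi$ identifies $w$ with $w_1$.
Therefore $c_\tau$ preserves $w_1$ and acts trivially on its residue field.
If $c_\tau\neq1$, there is a nonzero $f\in K_2(X_1)$ with $c_\tau^*f=\zeta f$, where $\zeta\neq1$ and $\zeta^{\#F}=1$.
Multiplying $f$ by a constant, we may assume $w_1(f)=0$.
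Then $\zeta$ reduces to $1$, which is impossible because $\#F$ is invertible in $O$.
This proves the claim.
\end{proof}

\section{The case of primitive symplectic varieties}\label{symplectic}

Throughout this section we fix a type with $b=b_2\geq5$.
We multiply the Beauville--Bogomolov--Fujiki form by $2$ and denote the resulting even lattice by $\Lambda$.
Second cohomology groups are Tate twisted so as to have weight $0$.
For a Hodge lattice $V$ of weight $0$, let $T(V)$ be the orthogonal complement of the Hodge classes, and put $\widehat V=V\otimes\widehat\Z$.
We write $T(Y)$ for $T(H^2(Y,\Z(1)))$.

\subsection{The Shimura variety}
As in \cite{She,OS,FLTZ}, we use one Shimura variety for all polarization degrees.
Fix an even unimodular lattice $L$ of signature $(2,N)$ with $N\geq2b$.
Every even lattice of signature $(2,b-3)$ embeds primitively in $L$ \cite[Theorem 1.12.4]{Nikulin}.
Let $\widetilde\sK\subset\GSpin(L)(\widehat\Z)$ be the principal congruence subgroup of level $3$.
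Its image in $\SO(L)(\widehat\Z)$ is a neat open subgroup of the form
\[
\sK=\sK_3\times\prod_{p\neq3}\SO(L)(\Z_p).
\]
Let $S$ be the canonical model over $\Q$ of the Shimura variety for $\GSpin(L)$ of level $\widetilde\sK$.
Since $\Af^\times=\Q^\times\cdot(\Af^\times\cap\widetilde\sK)$, it is also the Shimura variety for $\SO(L)$ of level $\sK$.
We recall the following properties from \cite[Sections 3 and 5]{MP}.

\begin{enumerate}
\item[(S1)]
There is a variation of Hodge lattices $\bL$ of weight $0$ on $S_\C$, with a level structure, that is, a $\sK$-orbit of isometries $\widehat L\to\widehat\bL_x$ at each point.
These isometries send $\det L$ to $\det\bL_x$.
A point $x\in S(\C)$ is determined by the Hodge lattice $\bL_x$ with its level structure, and this pair has no nontrivial automorphism.
\item[(S2)]
The local system $\widehat\bL$ and its level structure descend to $S$.
So $\sigma\in\Aut(\C)$ induces an isometry $\sigma_*\colon\widehat\bL_x\to\widehat\bL_{\sigma x}$ respecting level structures.
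It sends the Hodge classes of $\bL_x$ onto those of $\bL_{\sigma x}$, since these are the special endomorphisms of the Kuga--Satake varieties.
\item[(S3)]
There is a polarized abelian scheme $\mathcal{A}\to S$ whose classifying map has finite fibres.
The monodromy of its $3$-adic Tate module takes values in $\widetilde\sK_3$ and lifts that of $\bL\otimes\Z_3$.
\end{enumerate}

For a complex variety $Y$, we also write $\sigma_*$ for the canonical isomorphism from the \'etale cohomology of $Y$ to that of its conjugate $\sigma Y$.
It respects cup products and divisor classes.
For primitive symplectic varieties, the Fujiki relation then shows that it respects orthogonality in $H^2$, and that it is an isometry when $Y$ is defined over the fixed field of $\sigma$.

The proof of the next proposition adapts the monodromy method of Deligne and Andr\'e \cite{Deligne,Andre}; compare also Taelman \cite{Taelman}.

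\begin{prop}\label{comparison}
Let $Y$ be a complex primitive symplectic variety of the given type.
There are a point $x\in S(\C)$ and a Hodge isometry $i\colon T(Y)\to T(\bL_x)$ such that, for every $\sigma\in\Aut(\C)$, the map
\[
\sigma_*\circ i\circ\sigma_*^{-1}\colon T(\sigma Y)\otimes\Af\longrightarrow T(\bL_{\sigma x})\otimes\Af
\]
is induced by an isomorphism of rational Hodge structures.
\end{prop}

\begin{proof}
Let $\lambda$ be an ample class on $Y$, put $P=\lambda^\perp\subset H^2(Y,\Z(1))$, and embed $P$ primitively in $L$.
Let $Y'\to Y$ be a $\Q$-factorial terminalization.
The orthogonal complement $Q$ of $P$ in $H^2(Y',\Q(1))$ is spanned by divisor classes.
It contains an ample class: project a relatively ample class orthogonally to $H^2(Y,\Q(1))^\perp$, and add a large multiple of $\lambda$.

All small deformations of $Y'$ are locally trivial \cite{Namikawa}.
The deformations of $Y'$ together with line bundles spanning $Q$ are unobstructed and satisfy the local Torelli theorem \cite[Sections 4 and 5]{BL}.
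Since $Q$ contains an ample class, they are algebraizable.
We obtain a projective family $\mathcal{Y}\to B$ over a smooth connected variety, with fibre $Y'$ at a point $0$, to which these line bundles extend.
After shrinking $B$, its fibres are $\Q$-factorial terminal primitive symplectic varieties (see \cite[Theorem 12.1.10]{KM} for $\Q$-factoriality).
The orthogonal complements of $Q$ form a rational variation of Hodge structure $\bP$ with $\bP_0=P_\Q$ whose period map is open.
Its monodromy group is therefore commensurable with $\Orth(P)$ (cf.\ \cite{Deligne,Andre}).
In particular, $\bP$ is absolutely irreducible.

After replacing $B$ by a finite \'etale cover, the monodromy, extended by the identity on $P^\perp\subset L$, lies in $\sK$.
By Borel's algebraicity theorem, we get a morphism $p\colon B\to S_\C$ and an isometric embedding $j\colon\bP\to p^*\bL_\Q$ whose orthogonal complement is spanned by global Hodge classes.
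Put $x=p(0)$, and let $i$ be the restriction of $j_0$ to $T(Y)$.

Now conjugate the whole situation by $\sigma$.
There are two rational variations of Hodge structure on $\sigma B$.
The first, $\bP_1$, is the complement of the conjugate line bundles in the second cohomology of $\sigma\mathcal{Y}$.
The second, $\bP_2$, is the complement in $(\sigma p)^*\bL_\Q$ of the conjugates of the global Hodge classes; these are Hodge classes by (S2).
The conjugate of the \'etale realization of $j$ is an isomorphism
\[
\alpha\colon\bP_1\otimes\Af\longrightarrow\bP_2\otimes\Af,
\]
with fibre $\sigma_*j_t\sigma_*^{-1}$ at the point $\sigma t$.
Absolute irreducibility can be tested on the $\ell$-adic local system, so it holds for $\bP_1$.
Since the formation of $\Hom(\bP_1,\bP_2)$ commutes with extension of coefficients, this space is a line over $\Q$.
A generator $\beta$ is an isomorphism of variations of Hodge structure, by the theorem of the fixed part.
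We have $\alpha=c\beta$ for some $c\in\Af$.

Because the period map is open, some fibre $\bP_t$ contains a nonzero Hodge class $u$.
This is the class of a $\Q$-divisor on $\mathcal{Y}_t$, so $\sigma_*u$ is a rational vector of $\bP_1$.
By (S2), the vector $\alpha(\sigma_*u)=\sigma_*j_t(u)$ is rational too.
Hence $c\in\Q$, and the proposition follows by taking the fibre at $\sigma 0$.
\end{proof}

\subsection{The field of definition of the period point}

\begin{prop}\label{field}
Let $Y$ be a primitive symplectic variety of the given type over a subfield $k\subset\C$, and let $x$ be as in Proposition \ref{comparison}.
There is a finite extension $k'/k$, of degree bounded in terms of $\Lambda$ and $L$, with the following properties.
\begin{enumerate}
\item We have $x\in S(k')$, and the $G_{k'}$-module $\bL_x\otimes\Q_3$ is the sum of $T(Y_\C)\otimes\Q_3$ and a trivial module.
\item Suppose that $k=K$, that $3\disc\Lambda$ is invertible in $R$, and that $H^2_\et(Y_{\Kbar},\Q_\ell)$ is unramified over $R$ for all $\ell\mid3\disc\Lambda$.
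Then $k'$ is the function field of a finite \'etale cover of $\Spec R$.
\end{enumerate}
\end{prop}

\begin{proof}
Identify $H^2(Y_\C,\Z(1))$ with $\Lambda$, and put $T=T(Y_\C)$.
The group $G_k$ acts on $\widehat\Lambda$ by isometries.
Let $G_1$ be the kernel of its action on $\NS(Y_\C)_\Q$ and on $\Lambda^\vee/\Lambda$.
The index of $G_1$ is bounded, by Minkowski's bound for finite groups of integral matrices.
For $\sigma\in G_1$ and $\xi\in\widehat\Lambda^\vee$, the vector $\sigma\xi-\xi$ lies in $\widehat\Lambda$ and is orthogonal to the divisor classes, so it lies in $\widehat T$.
As $\Lambda^\vee\to T^\vee$ is surjective, $G_1$ acts trivially on $T^\vee/T$.
We may therefore transport its action on $\widehat T$ by $i$ and extend it by the identity on the Hodge classes of $\bL_x$.
This gives a homomorphism
\[
\rho\colon G_1\longrightarrow\Orth(\widehat\bL_x).
\]
Fix $e$ such that $\sK_3$ contains the principal congruence subgroup of level $3^e$ of $\Orth(L)(\Z_3)$.
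Let $k'$ be the fixed field of the kernel of $\rho$ modulo $3^e$.
Its degree is bounded, and (2) is clear from the construction.

Let $\sigma\in\Aut(\C/k')$, so that $\sigma Y_\C=Y_\C$.
Consider the isometry
\[
\phi=\sigma_*\circ\rho(\sigma)^{-1}\colon\widehat\bL_x\longrightarrow\widehat\bL_{\sigma x}.
\]
It is a rational morphism of Hodge structures on $T(\bL_x)$ by Proposition \ref{comparison}, and on the Hodge classes by (S2).
So it is a Hodge isometry $\bL_x\to\bL_{\sigma x}$.
Both $\phi$ and $\sigma_*$ send $\det\bL_x$ to $\det\bL_{\sigma x}$.
Hence $\det\rho(\sigma)\in\widehat\Z^\times$ is a rational integer, and it equals $1$ because its $3$-adic component does.
By the form of $\sK$, it follows that $\rho(\sigma)$, and thus $\phi$, respects level structures.
By (S1), we get $\sigma x=x$ and $\phi=1$.
In other words, $x\in S(k')$ and $G_{k'}$ acts on $\widehat\bL_x$ through $\rho$.
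\end{proof}

\subsection{Finiteness theorems}

\begin{lemma}\label{torelli}
Up to isomorphism, there are finitely many complex primitive symplectic varieties $Y$ of the given type with a given Hodge lattice $T(Y)$.
\end{lemma}

\begin{proof}
A nondegenerate lattice has finitely many primitive embeddings in $\Lambda$ modulo $\Orth(\Lambda)$ \cite{Nikulin}.
So the periods of these varieties lie in finitely many $\Orth(\Lambda)$-orbits.
Mark the varieties so that they lie in one component of the marked moduli space.
By the global Torelli theorem of Bakker--Lehn \cite[Theorem 1.1]{BL}, the monodromy group of this component has finite index in $\Orth(\Lambda)$, and two of its points with the same period are bimeromorphic.
Hence there are finitely many birational classes, and Proposition \ref{conepsv} applies.
\end{proof}

\begin{theorem}\label{psv}
Consider the primitive symplectic varieties $Y$ over $K$ of the given type such that $H^2_\et(Y_{\Kbar},\Q_\ell)$ is unramified over $R[1/\ell]$ for every $\ell$.
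They form finitely many $\Kbar$-isomorphism classes.
\end{theorem}

\begin{proof}
We are free to enlarge $R$.
By Proposition \ref{field} and Theorem \ref{classical} (1), after an enlargement independent of $Y$, the ring $R$ contains $1/3$, the point $x$ lies in $S(K)$, and $\bL_x\otimes\Q_3$ is unramified over $R$.
By (S3), an element of an inertia group at a prime of height one acts on the $3$-adic Tate module of $\mathcal{A}_x$ by a scalar $z\in1+3\Z_3$.
It preserves the Weil pairing, so $z^2=1$ and $z=1$.
By the N\'eron--Ogg--Shafarevich criterion, $\mathcal{A}_x$ has good reduction at all primes of height one.
Theorem \ref{classical} (2) and (S3) leave finitely many possibilities for $x$, and hence for $T(Y_\C)\simeq T(\bL_x)$.
We conclude by Lemma \ref{torelli}.
\end{proof}

We say that $Y$ is of \emph{CM type} if the Mumford--Tate group of $T(Y_\C)$ is commutative.

\begin{corollary}\label{cm}
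Fix $d$.
The primitive symplectic varieties of the given type which are of CM type and are defined over number fields of degree at most $d$ form finitely many $\overline\Q$-isomorphism classes.
\end{corollary}

\begin{proof}
By Proposition \ref{field}, the point $x$ is a CM point of $S$ of bounded degree.
A Shimura variety of abelian type has finitely many such points \cite[Proposition 3.1]{OS}.
Now apply Lemma \ref{torelli}.
\end{proof}

\section{The general case}\label{general}

\subsection{Descent of the covering}
For $X\in\mathcal{C}(n,M,\cT)$, choose a presentation $X_\C=Z/G$ with $Z=A\times\prod Y_i$ as in the introduction.

\begin{prop}\label{descent}
There is an enlargement $R'$ of $R$, with fraction field $K'$, having the following property.
For every $X\in\mathcal{C}(n,M,\cT)$ with good reduction over $R$, the variety $Z$ has a model $Z'$ over $K'$ such that $H^i_\et(Z'_{\Kbar},\Q_\ell)$ is unramified over $R'[1/\ell]$ for $i=1,2$ and every $\ell$.
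\end{prop}

\begin{proof}
All enlargements below are independent of $X$, and we keep the names $R$ and $K$ after making them.
First invert $M!$.
Take $(\cW,\cE)$ as in Definition \ref{goodred}, and let $f\colon\mathcal{U}=\cW\setminus\cE\to\Spec R$ be the structure map, with generic fibre $U\subset X$.
By purity, the preimage $V\subset Z$ of $U_\C$ is a connected $G$-torsor over $U_\C$.

The complement of $V$ in $Z_\reg$ has codimension at least $2$, so
\[
\pi_1(V)=\pi_1(A)\times\prod_i\pi_1((Y_i)_\reg).
\]
A locally trivial family is real analytically locally trivial \cite[Proposition 5.1]{AV2}, so $\pi_1((Y_i)_\reg)$ depends only on the type of $Y_i$.
Therefore $\pi_1(U_\C)$ has a bounded number of generators, and $H^1(U_\C,G)$ has bounded cardinality.
By \cite[XIII, Corollaire 2.9]{SGA1}, the sheaf of sets $R^1f_*G$ is locally constant with this stalk.
By Theorem \ref{classical} (1), after an enlargement the class of $V$ extends to a global section $s$ of $R^1f_*G$.

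The $G$-torsors on $\mathcal{U}$ which represent $s$ exist \'etale locally on $\Spec R$, and any two are locally isomorphic.
Since $V$ is connected, their automorphism sheaf is the constant sheaf given by the centre $C$ of $G$.
They form a gerbe with a class in $H^2_\et(\Spec R,C)$.
This group is finite, by \cite[Th.~finitude]{SGA45} and \cite[II.2.13]{Milne}, and there are finitely many possibilities for $C$.
Each class dies over $\Kbar$, and hence over an enlargement.
After one more enlargement, all these gerbes are neutral.
We obtain a $G$-torsor $\mathcal{V}\to\mathcal{U}$ with $\mathcal{V}_\C\simeq V$.
Let $Z'$ be the normalization of $X$ in $\mathcal{V}_K$.

The covering $\mathcal{V}\to\mathcal{U}$ is tamely ramified along $\cE$.
So the higher direct images of $\Q_\ell$ under $\mathcal{V}\to\Spec R$ are lisse over $R[1/\ell]$ \cite[Th.~finitude, Appendice]{SGA45}.
It remains to see that $H^i(Z,\Q)\to H^i(V,\Q)$ is injective for $i=1,2$.
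Take a resolution $\widetilde Z\to Z$ which is an isomorphism over $V$.
As $Z$ has rational singularities, $H^i(Z,\Q)$ injects into $H^i(\widetilde Z,\Q)$ in these degrees.
Restriction from $\widetilde Z$ to $V$ is injective in degree $1$, and in degree $2$ its kernel is spanned by exceptional divisors.
By the negativity lemma, this kernel meets $H^2(Z,\Q)$ trivially.
\end{proof}

\subsection{Proof of the main theorems}

\begin{theorem}\label{main}
The members of $\mathcal{C}(n,M,\cT)$ which have good reduction over $R$ and a $K$-point on their Albanese torsor form finitely many $K$-isomorphism classes.
\end{theorem}

\begin{proof}
By Theorem \ref{fintwist}, it is enough to bound the number of isomorphism classes over $\Kbar$, or equivalently over $\C$.
By Corollary \ref{coneall}, it is enough to do this for the factors $A$ and $Y_i$.

Take $R'$ and $Z'$ as in Proposition \ref{descent}.
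The Albanese variety of $Z'$ is a model of $A$ with good reduction at all primes of height one of $R'$.
By Theorem \ref{classical} (2), there are finitely many possibilities for $A$.

By Lemma \ref{product}, the projections $Z\to Y_i$ are defined over $\Kbar$ and are permuted by $G_{K'}$.
This permutation can be read off from the action on the summands $H^2(Y_i,\Q_\ell)$ of $H^2(Z,\Q_\ell)$, so it is unramified.
By Theorem \ref{classical} (1), it becomes trivial after an enlargement independent of $X$.
Each projection then descends, and gives a model of $Y_i$ whose second cohomology is a subrepresentation of that of $Z'$.
By Theorem \ref{psv}, there are finitely many possibilities for $Y_i$.
\end{proof}

\begin{theorem}\label{smoothmain}
The smooth $n$-dimensional varieties of symplectic type over $K$ lie in a single class $\mathcal{C}(n,M,\cT)$.
Consequently, those with a smooth proper model over $R$ and a $K$-point on their Albanese torsor form finitely many $K$-isomorphism classes.
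\end{theorem}

\begin{proof}
By \cite{EFGMS}, the hyperk\"ahler SYZ conjecture implies that irreducible symplectic manifolds of a given dimension with $b_2\geq5$ have finitely many deformation types.
That conjecture, which asserts that a nonzero nef isotropic line bundle on such a manifold is semiample, is proved in \cite{OpenAI}; see also \cite{EM}.
This gives a finite set $\cT$.

Write $X_\C=(A\times Y)/G$, where $Y=\prod Y_i$ is simply connected and $G$ acts freely.
By Lemma \ref{product}, we have $G\subset\Aut(A)\times\Aut(Y)$.
The elements acting on $A$ by translations and trivially on $Y$ form a normal subgroup.
Replacing $A$ by its quotient, we may assume that this subgroup is trivial.
Then $G$ embeds in $\GL(H^1(A,\Z))\times\Aut(Y)$.
The subgroup $\prod\Aut(Y_i)$ has index at most $n!$ in $\Aut(Y)$.
The kernel of $\Aut(Y_i)\to\GL(H^2(Y_i,\Z))$ is a finite group depending only on the deformation type \cite[Theorem 2.1]{HT}.
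By Minkowski's bound, $\#G$ is at most a constant $M$ depending only on $n$.
The last assertion now follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{introthree}]
Such a threefold is covered by an abelian threefold or by the product of an elliptic curve and a K3 surface.
The preceding proof applies with $\cT$ consisting of the type of K3 surfaces.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} E.~Amerik and M.~Verbitsky, \emph{Morrison--Kawamata cone conjecture for hyperk\"ahler manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017).

\bibitem{AV2} E.~Amerik and M.~Verbitsky, \emph{Contraction centers in families of hyperk\"ahler manifolds}, Selecta Math. \textbf{27} (2021).

\bibitem{Andre} Y.~Andr\'e, \emph{On the Shafarevich and Tate conjectures for hyperk\"ahler varieties}, Math. Ann. \textbf{305} (1996).

\bibitem{BL} B.~Bakker and C.~Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. \textbf{790} (2022).

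\bibitem{Beauville} A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983).

\bibitem{CF} A.~Cattaneo and L.~Fu, \emph{Finiteness of Klein actions and real structures on compact hyperk\"ahler manifolds}, Math. Ann. \textbf{375} (2019).

\bibitem{Deligne} P.~Deligne, \emph{La conjecture de Weil pour les surfaces K3}, Invent. Math. \textbf{15} (1972).

\bibitem{SGA45} P.~Deligne, \emph{Cohomologie \'etale} (SGA $4\frac12$), Lecture Notes in Math. \textbf{569}, Springer, 1977.

\bibitem{DGLOWY} T.-C.~Dinh, C.~Gachet, H.-Y.~Lin, K.~Oguiso, L.~Wang and X.~Yu, \emph{Smooth projective surfaces with infinitely many real forms}, preprint, 2022.

\bibitem{EFGMS} P.~Engel, S.~Filipazzi, F.~Greer, M.~Mauri and R.~Svaldi, \emph{Boundedness of some fibered K-trivial varieties}, preprint, 2025.

\bibitem{EM} P.~Engel and M.~Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

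\bibitem{Faltings} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983).

\bibitem{FW} G.~Faltings, G.~W\"ustholz et al., \emph{Rational points}, Vieweg, 1984.

\bibitem{FLTZ} L.~Fu, Z.~Li, T.~Takamatsu and H.~Zou, \emph{Unpolarized Shafarevich conjectures for hyper-K\"ahler varieties}, preprint, 2022.

\bibitem{FLTZ2} L.~Fu, Z.~Li, T.~Takamatsu and H.~Zou, \emph{Finiteness of pointed families of symplectic varieties: a geometric Shafarevich conjecture}, preprint, 2025.

\bibitem{Gachet} C.~Gachet, \emph{Well-clipped cones under finite quotients and applications to the cone conjecture}, preprint, 2025.

\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental} (SGA 1), Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem{HH} S.~Harada and T.~Hiranouchi, \emph{Smallness of fundamental groups for arithmetic schemes}, J. Number Theory \textbf{129} (2009).

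\bibitem{HT} B.~Hassett and Y.~Tschinkel, \emph{Hodge theory and Lagrangian planes on generalized Kummer fourfolds}, Mosc. Math. J. \textbf{13} (2013).

\bibitem{HP} A.~H\"oring and T.~Peternell, \emph{Algebraic integrability of foliations with numerically trivial canonical bundle}, Invent. Math. \textbf{216} (2019).

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992).

\bibitem{LMP} C.~Lehn, G.~Mongardi and G.~Pacienza, \emph{The Morrison--Kawamata cone conjecture for singular symplectic varieties}, Selecta Math. \textbf{30} (2024).

\bibitem{Looijenga} E.~Looijenga, \emph{Discrete automorphism groups of convex cones of finite type}, Compos. Math. \textbf{150} (2014).

\bibitem{MP} K.~Madapusi Pera, \emph{Integral canonical models for Spin Shimura varieties}, Compos. Math. \textbf{152} (2016).

\bibitem{MM} T.~Matsusaka and D.~Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. \textbf{86} (1964).

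\bibitem{Mazur} B.~Mazur, \emph{Arithmetic on curves}, Bull. Amer. Math. Soc. \textbf{14} (1986).

\bibitem{Milne} J.~S.~Milne, \emph{Arithmetic duality theorems}, 2nd ed., 2006.

\bibitem{MQ} M.~Monti and A.~Quedo, \emph{The Kawamata--Morrison cone conjecture for generalized hyperelliptic variety}, preprint, 2024.

\bibitem{Namikawa} Y.~Namikawa, \emph{On deformations of $\Q$-factorial symplectic varieties}, J. Reine Angew. Math. \textbf{599} (2006).

\bibitem{Nikulin} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980).

\bibitem{OpenAI} OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{OS} M.~Orr and A.~N.~Skorobogatov, \emph{Finiteness theorems for K3 surfaces and abelian varieties of CM type}, Compos. Math. \textbf{154} (2018).

\bibitem{PacienzaSarti} G.~Pacienza and A.~Sarti, \emph{On the cone conjecture for Enriques manifolds}, preprint, 2023.

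\bibitem{PS} A.~Prendergast-Smith, \emph{The cone conjecture for abelian varieties}, J. Math. Sci. Univ. Tokyo \textbf{19} (2012).

\bibitem{She} Y.~She, \emph{The unpolarized Shafarevich conjecture for K3 surfaces}, preprint, 2017.

\bibitem{Sterk} H.~Sterk, \emph{Finiteness results for algebraic K3 surfaces}, Math. Z. \textbf{189} (1985).

\bibitem{Taelman} L.~Taelman, \emph{Complex multiplication and Shimura stacks}, preprint, 2017.

\bibitem{TakEnriques} T.~Takamatsu, \emph{On the Shafarevich conjecture for Enriques surfaces}, Math. Z. \textbf{298} (2021).

\bibitem{TakBielliptic} T.~Takamatsu, \emph{Reduction of bielliptic surfaces}, preprint, 2020.

\bibitem{TakTwists} T.~Takamatsu, \emph{On the finiteness of twists of irreducible symplectic varieties}, preprint, 2021.

\bibitem{Zarhin} Yu.~G.~Zarhin, \emph{A finiteness theorem for unpolarized abelian varieties over number fields with prescribed places of bad reduction}, Invent. Math. \textbf{79} (1985).

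\end{thebibliography}

\end{document}
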